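\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}
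\newcommand{\sm}{\mathsf m}
\newcommand{\oU}{\overline U}
\newcommand{\om}{\overline\mu}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vep}{\varepsilon}
\newcommand{\stv}{\stackrel{v}{\to}}

\begin{document}

\title{Stochastic recurrence equations with regularly varying matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesten's theorem gives the tail of the solution to $\bR\stackrel d=\bA\bR+\bB$ when the growth rate $k(s)$ of the $s$th moments of the matrix products equals one at a point where a logarithmic moment is finite. We treat the case in which $(\bA,\bB)$ is regularly varying with index $\alpha$ and $k(s)<1$ for all $s<\alpha$. Under an irreducibility condition that requires neither invertibility nor proximality, $|\bR|$ is always regularly varying. If $k(\alpha)=1$, so is the vector $\bR$, and we obtain an infinite mean version of Kesten's theorem together with a necessary and sufficient condition for its validity. If $k(\alpha)<1$, the vector $\bR$ is regularly varying if and only if $\log\|\bA\|$ is convolution equivalent or two explicit measures are proportional. In particular, regular variation need not pass from the coefficients to the solution.
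\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tails of the solution -- the univariate case}
Let $(\bA_t,\bB_t)$ be iid copies of a pair $\bZ=(\bA,\bB)$ made of a random $d\times d$ matrix and a random vector in $\R^d$. The stochastic recurrence equation $\bR_t=\bA_t\bR_{t-1}+\bB_t$ underlies GARCH models, perpetuities and autoregressions with random coefficients; see Buraczewski et al.\ \cite{BDM}. Under a contraction condition its stationary solution has the law of
\[
\bR=\sum_{n\ge0}\bPi_n\bB_{n+1},\qquad \bPi_n=\bA_1\cdots\bA_n,\quad\bPi_0=\Id .
\]
We have $\bR\stackrel d=\bA\bR+\bB$, where $\bR$ and $\bZ$ are independent. The basic question is whether $\bR$ is regularly varying, because this property governs the extremes and the partial sums of $(\bR_t)$. The answer depends on the function
\[
k(s)=\lim_{n\to\infty}\big(\E\|\bPi_n\|^s\big)^{1/n},\qquad s>0 .
\]
Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm.

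Let $d=1$, so that $k(s)=\E|\bA|^s$. If $k(\kappa)=1$ and $\E|\bA|^\kappa\log_+|\bA|<\infty$, then under mild further conditions $\P(|\bR|>t)\sim ct^{-\kappa}$, by Kesten \cite{Kes} and Goldie \cite{Gol}. If $\bA$ is itself regularly varying with index $\alpha$, then $k$ is infinite beyond $\alpha$ and there are two more possibilities.

In the \emph{critical case} $k(\alpha)=1$ the logarithmic moment may be infinite. Kevei \cite{Kev} showed that the Pareto tail is then divided by a truncated mean. His proof uses the strong renewal theorem with infinite mean of Garsia and Lamperti \cite{GL}, Erickson \cite{Eri}, and Caravenna and Doney \cite{CD}. In the \emph{subcritical case} $k(\alpha)<1$, Kevei \cite{Kev} and Damek and Dyszewski \cite{DD} showed that $\bR$ inherits the tail of $\bA$, provided that $\log|\bA|$ satisfies a condition of convolution equivalence type.

\subsection{Tails of the solution -- the multivariate case}
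Recall that a random vector $\mathbf X$ is \emph{regularly varying with index $\alpha>0$} if $\P(t^{-1}\mathbf X\in\cdot)/\P(|\mathbf X|>t)$ converges vaguely, on sets bounded away from the origin, to a non-null measure that is homogeneous of order $-\alpha$; see Resnick \cite{Res}.

Kesten's theorem is known for non-negative matrices \cite{Kes}, for similarities \cite{BDGHU}, and for invertible matrices under a density condition \cite{AM} or under strong irreducibility and proximality \cite{GLP}. All these results need a finite logarithmic moment. For regularly varying matrices, Dyszewski and Mikosch \cite[Section 4.2]{DM} found the tail of $\bR$ when $\E\|\bA\|^\alpha<1$ and $\log\|\bA\|$ is convolution equivalent. To our knowledge, the critical case with infinite logarithmic moment has been open for general matrices. It has also been unknown whether convolution equivalence is needed for regular variation of $\bR$.

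We settle both problems for regularly varying coefficients, under an irreducibility condition that covers the classes of matrices just listed. The norm $|\bR|$ is always regularly varying. In the critical case so is the vector $\bR$, and the matrix version of Kevei's formula holds exactly when the Caravenna--Doney condition does. In the subcritical case convolution equivalence is necessary for regular variation of $\bR$, apart from an exceptional situation that we determine.

The proofs use no spectral gap and no Markov renewal theorem. Their main point is that the rare large factors smooth the renewal measure of the products $\bPi_n$. Several tools are borrowed. Quasi-multiplicativity of the norm comes from Feng \cite{Fen} and Feng and K\"aenm\"aki \cite{FK}, and the implicit renewal identity and the symmetrization argument from Goldie \cite{Gol}. Lemma~\ref{lem:idem} is modelled on the theory of idempotent measures on compact semigroups \cite{HM}, and Lemma~\ref{lem:prod} on \cite[Theorem 2.1]{DM}. That lower limits of tail ratios always take their one-jump value was found for scalar convolutions by Rudin \cite{Rud}, Foss and Korshunov \cite{FoK}, and Denisov et al.\ \cite{DFK}. Differentiating a renewal equation, as in Lemma~\ref{lem:diff}, is a classical scalar device.

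\subsection{Organization of the article}
Section~\ref{sec:main} contains the three theorems. They are proved in Sections~\ref{sec:norm}, \ref{sec:crit} and \ref{sec:sub}. In Section~\ref{sec:app} we verify the conditions and give examples. A Tauberian lemma is proved in the Appendix.

\section{Main results}\label{sec:main}
Let $\mu$ be the law of $\bA$ and $\cG$ the semigroup generated by $\Id$ and $\operatorname{supp}\mu$. Let $\cS$ be the closure of $\{r\gamma:r\ge0,\ \gamma\in\cG\}$, and $\cS_1=\{g\in\cS:\|g\|=1\}$. We write $\|(a,b)\|=\|a\|+|b|$ and
\[
\om(t)=\P(\|\bA\|>t)=t^{-\alpha}L(t),\qquad U=\sum_{n\ge0}\P(\bPi_n\in\cdot),\qquad \oU(t)=\sum_{n\ge0}\P(\|\bPi_n\|>t).
\]
Our assumptions {\bf (A)} are the following.
\begin{enumerate}
\item[(A1)] $\bZ$ is regularly varying with index $\alpha>0$, and its limit measure charges $\{(a,b):a\neq0\}$.
\item[(A2)] $k(s)<1$ for $0<s<\alpha$.
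\item[(A3)] For all non-zero $g,h\in\cS$ there is $\gamma\in\cG$ with $g\gamma h\ne0$.
\item[(A4)] There is no non-zero $g\in\cS$ for which $g\bR$ is a.s.\ constant.
\end{enumerate}
By (A1), $\P(t^{-1}\bZ\in\cdot)/\om(t)\stv\mu^{\bZ}$ for some measure $\mu^\bZ$, and $\bA$ is regularly varying. We denote by $\bTh\in\cS_1$ a matrix with the spectral distribution of $\bA$.

Suppose that the top Lyapunov exponent is negative. By convexity of $\log k$, condition (A2) then holds if $k(\alpha)\le1$, and it fails only if $k(\kappa)=1$ for some $\kappa<\alpha$, which is Kesten's setting. Conditions (A3) and (A4) hold, for instance, if $\operatorname{supp}\mu$ leaves no non-trivial subspace invariant and $\P(\bA x+\bB=x)<1$ for all $x$; see Section~\ref{sec:classes}.

\begin{theorem}\label{thm:norm}
Assume {\bf (A)}. Then $\E\|\bA\|^\alpha<\infty$ and $k(\alpha)\le1$. The variable $|\bR|$ is regularly varying with index $\alpha$, and $\P(|\bR|>t)\asymp\oU(t)$ as $t\to\infty$.
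\end{theorem}

A \emph{test function} is a bounded continuous function that vanishes near the origin. For a test function $\phi$ we put
\[
\phi_t(x)=\phi(x/t),\qquad \phi^\sharp(x)=\int_0^\infty\phi(rx)\,\alpha r^{-\alpha-1}\,dr .
\]
Let $\cH$ be the space of continuous functions $F$ on $\cS$ with $F(rg)=r^\alpha F(g)$ for $r\ge0$. If $k(\alpha)=1$, Lemma~\ref{lem:idem} provides a finite measure $\Omega$ on $\cS_1$, of total mass $|\Omega|>0$, such that
\begin{equation}\label{eq:Omega}
\int F\,d\Omega=\lim_{N\to\infty}\frac1N\sum_{n<N}\E F(\bPi_n),\qquad F\in\cH .
\end{equation}
In this case we define
\begin{gather*}
c_\bR=\E\int\big(|g(\bA\bR+\bB)|^\alpha-|g\bA\bR|^\alpha\big)\,\Omega(dg),\qquad
\vartheta=\frac1{|\Omega|}\,\E\iint\|g\bTh h\|^\alpha\,\Omega(dg)\,\Omega(dh),\\
m(x)=\E\big[\|\bA\|^\alpha\min(\log_+\|\bA\|,x)\big].
\end{gather*}

\begin{theorem}\label{thm:crit}
Assume {\bf (A)} and $k(\alpha)=1$. Then $c_\bR,\vartheta\in(0,\infty)$.
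\begin{enumerate}
\item The vector $\bR$ is regularly varying with index $\alpha$. For every Lipschitz test function $\phi$,
\begin{equation}\label{eq:critlim}
\lim_{t\to\infty}\frac{\E\phi(\bR/t)}{\oU(t)}=\frac1{|\Omega|}\,\E\int\big[\phi^\sharp(g(\bA\bR+\bB))-\phi^\sharp(g\bA\bR)\big]\,\Omega(dg).
\end{equation}
In particular, $\P(|\bR|>t)\sim c_\bR|\Omega|^{-1}\oU(t)$.
\item Suppose that $m$ is unbounded and regularly varying with index $1-\beta$, where $\beta\in(0,1]$. Then
\begin{equation}\label{eq:kevei}
\P(|\bR|>t)\sim\frac{c_\bR}{\alpha\,\vartheta\,\Gamma(\beta)\Gamma(2-\beta)}\;\frac{t^{-\alpha}}{m(\log t)}
\end{equation}
if and only if
\begin{equation}\label{eq:CD}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\;m(x)\int_1^{\delta x}\frac{y}{m(y)^2}\,L(e^{x-y})\,dy=0 .
\end{equation}
Condition \eqref{eq:CD} holds whenever $\beta>1/2$ or $L(e^x)=O(m(x)/x^2)$.
\end{enumerate}
\end{theorem}

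\begin{remark}
Part (1) puts no restriction on $L$. For $\beta<1$, condition \eqref{eq:CD} is that of Caravenna and Doney \cite{CD} for the tilted law of $\log\|\bA\|$. For $d=1$, relation \eqref{eq:kevei} is the formula of \cite[Theorem 1]{Kev}. That theorem does not require regular variation of $\bA$, but it assumes $\E|\bB|^s<\infty$ for some $s>\alpha$.
\end{remark}

In the subcritical case the relevant condition is convolution equivalence of $\log\|\bA\|$, that is,
\begin{equation}\label{eq:CE}
\P\big(\|\bA_1\|\,\|\bA_2\|>t\big)\sim2\,\E\|\bA\|^\alpha\;\om(t),\qquad t\to\infty .
\end{equation}
With $(\bPi_n)$, $\bR$ and $\bTh$ taken independent, we define measures on $\R^d\setminus\{0\}$ by
\[
\nu_1=\sum_{n\ge0}\E\,\mu^\bZ\{(a,b):\bPi_n(a\bR+b)\in\cdot\},\qquad
\nu_2=\sum_{n\ge0}\E\,\nu_1\{x:\bPi_n\bTh x\in\cdot\}.
\]
They describe the large values of $\bR$ caused by one and by two large coefficients.

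\begin{theorem}\label{thm:sub}
Assume {\bf (A)} and $k(\alpha)<1$.
\begin{enumerate}
\item We have
\[
\liminf_{t\to\infty}\frac{\P(|\bR|>t)}{\om(t)}=\nu_1\{x:|x|>1\}\in(0,\infty).
\]
The ratio converges if and only if \eqref{eq:CE} holds, and then $\P(t^{-1}\bR\in\cdot)/\om(t)\stv\nu_1$.
\item The vector $\bR$ is regularly varying if and only if \eqref{eq:CE} holds or $\nu_2$ is a multiple of $\nu_1$. Its limit measure is then a multiple of $\nu_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The convergence to $\nu_1$ was proved in \cite{DM} under \eqref{eq:CE} and the stronger contraction condition $\E\|\bA\|^\alpha<1$, without (A3) and (A4). If $d=1$ and $\bA\ge0$, then $\nu_2$ is always a multiple of $\nu_1$, so the obstruction in part (2) is invisible. Section~\ref{sec:counter} shows that it occurs for non-negative $2\times2$ matrices.
\end{remark}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:norm}
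From now on {\bf (A)} is in force. The letters $c,C$ denote positive constants, $\tilde g=g/\|g\|$, and $*$ is convolution with respect to the matrix product. The zero matrix is left out of all integrals. The standard facts on regularly varying functions that we use are in \cite[Chapter 1]{BGT}. Convergence of integrals of test functions is uniform over any bounded, jointly continuous family that has a compact index set and vanishes on a fixed neighbourhood of the origin. We use this without comment.

By (A2), $\int\|g\|^s\,U(dg)$ and $\E|\bR|^s$ are finite for $0<s<\alpha$. Hence $\om(t)\le\oU(t)\le Ct^{-s}$ for $t>0$. By (A1), $\P(\|\bZ\|>t)\le C\om(t)$ for $t>0$.

\medskip\noindent{\bf A priori bounds.}

\begin{lemma}\label{lem:words}
There are $j_0,K\ge1$ and $c_0\in(0,1)$ such that the measure $\sigma=\sum_{j=0}^{j_0}(\mu|_{\{\|a\|\le K\}})^{*j}$ satisfies
\begin{align}
\sigma\{\gamma:\|g\gamma h\|\ge c_0\|g\|\|h\|\}&\ge c_0,&&g,h\in\cS,\label{eq:qm}\\
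(\sigma*\mu*\sigma)\{a:\|gah\|>r\}&\ge c\,\om(r),&&g,h\in\cS_1,\ r>0.\label{eq:qm2}
\end{align}
Moreover, $\sup_n\E\|\bPi_n\|^\alpha<\infty$. In particular $\E\|\bA\|^\alpha<\infty$ and $k(\alpha)\le1$.
\end{lemma}

\begin{proof}
For $g,h\in\cS_1$, (A3) gives $a_1,\dots,a_j\in\operatorname{supp}\mu$ with $ga_1\cdots a_jh\neq0$. The norm of this product stays bounded below when $g$, $h$ and the $a_i$ vary in small neighbourhoods. Compactness of $\cS_1^2$ gives \eqref{eq:qm}. Two applications of \eqref{eq:qm} bound the left side of \eqref{eq:qm2} from below by $c_0^2\,\om(r/c_0^2)\ge c\,\om(r)$.

Let $s<\alpha$ and $e_n=\E\|\bPi_n\|^s$, which is a bounded sequence. Integrate $\|\cdot\|^s$ against the convolution of $N$ factors $\mu^{*n}$ separated by $N-1$ factors $\sigma$. By \eqref{eq:qm},
\[
c_0^{(1+\alpha)(N-1)}e_n^N\le(j_0+1)^{N-1}\sup_ie_i .
\]
Letting $N\to\infty$ gives $e_n\le(j_0+1)c_0^{-1-\alpha}$. Now let $s\uparrow\alpha$.
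\end{proof}

Note that $\sigma*U$ and $U*\sigma$ are at most $(j_0+1)U$.

\begin{lemma}\label{lem:potter}
Let $0<s<\alpha<s'$ and $\lambda\ge1$. Then
\begin{gather}
\E\,\oU(t/\|\bZ\|)\le C\int\om(t/\|g\|)\,U(dg)\le C\,\oU(t),\qquad \oU(t/\lambda)\le C\lambda^{s'}\oU(t),\qquad t>0,\label{eq:low}\\
\int_{\|g\|>t}\|g\|^s\,U(dg)\le Ct^s\,\oU(t),\qquad\oU(\lambda t)\le C\lambda^{-s}\oU(t),\qquad t\ge1.\label{eq:up}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:low} follows from Fubini's theorem. For the second, integrate \eqref{eq:qm2}, with $h=\Id$, against $U$. It implies $\om(\lambda)\oU(t/\lambda)\le C\oU(t)$, which gives the third.

Let $\tau=\inf\{n:\|\bPi_n\|>t\}\ge1$. By the Markov property, Karamata's theorem and \eqref{eq:low},
\begin{align*}
\int_{\|g\|>t}\|g\|^s\,U(dg)&\le C\,\E\big[\|\bPi_\tau\|^s;\tau<\infty\big]
\le C\int_{\|g\|\le t}\|g\|^s\,\E\big[\|\bA\|^s;\|\bA\|>t/\|g\|\big]\,U(dg)\\
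&\le Ct^s\int\om(t/\|g\|)\,U(dg)\le Ct^s\,\oU(t).
\end{align*}
The last bound in \eqref{eq:up} follows by Markov's inequality.
\end{proof}

\noindent{\bf An algebra of measures.}
Let $\cM$ be the set of finite non-negative measures on $\cS_1$, with the weak topology, viewed as functionals on $\cH$. We write $|\omega|$ for the total mass. The product
\[
(\omega\omega')(F)=\iint F(gh)\,\omega(dg)\,\omega'(dh)
\]
is associative and jointly continuous, and $|\omega\omega'|\le|\omega||\omega'|$. A measure $\eta$ on $\cS$ with finite $\alpha$th moment defines $[\eta]\in\cM$ by $[\eta](F)=\int F\,d\eta$, and $[\eta*\eta']=[\eta][\eta']$. We abbreviate $[\delta_g]$ to $[g]$, put $\sP=[\mu]$, and let $\sT\in\cM$ be the law of $\bTh$.

\begin{lemma}\label{lem:idem}
Let $k(\alpha)=1$. Then the limit $\Omega$ in \eqref{eq:Omega} exists and is non-null. The function $\chi(g)=|\Omega[g]\Omega|/|\Omega|$ belongs to $\cH$ and satisfies $\chi(\Id)=1$, $\chi(g)\asymp\|g\|^\alpha$ and
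\begin{equation}\label{eq:harm}
\chi(g)=\E\chi(g\bA)=\E\chi(\bA g)=\int\chi(gh)\,\Omega(dh)=\int\chi(hg)\,\Omega(dh).
\end{equation}
Every $\omega\in\cM$ with $\sP\omega=\omega\sP=\omega$ equals $\omega(\chi)\,\Omega$.
\end{lemma}

\begin{proof}
By submultiplicativity and Lemma~\ref{lem:words}, $1\le|\sP^n|\le C$. Let $\Omega$ be any limit point of $N^{-1}\sum_{n<N}\sP^n$. Then $|\Omega|\ge1$ and $\sP\Omega=\Omega\sP=\Omega=\Omega^2$. This gives \eqref{eq:harm} and $\chi(\Id)=1$. Since $\Omega[\sigma]$ and $[\sigma]\Omega$ are at most $(j_0+1)\Omega$, \eqref{eq:qm} gives $\chi(g)\ge c\|g\|^\alpha$.

Fix $F\in\cH$ and put $F'(g)=(\Omega[g]\Omega)(F)$. Let $b$ and $b'$ be the maximum and the minimum of $F'/\chi$ on $\cS_1$, attained at $g$ and $h$. The function $D=b\chi-F'$ is non-negative, vanishes at $g$, and satisfies $D(\cdot)=\E D(\bA\,\cdot)=\E D(\cdot\,\bA)$. Hence it vanishes on $\cG g\cG$, and so on $\cS g\cS$. In the same way $F'-b'\chi$ vanishes on $\cS h\cS$. By (A3) these two sets share a non-zero element $g\gamma h$. Thus $b=b'$, and evaluation at $\Id$ gives $b=\Omega(F)$.

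We have shown that $\Omega[g]\Omega=\chi(g)\Omega$ for all $g$. If $\sP\omega=\omega\sP=\omega$, then $\omega=\Omega\omega\Omega=\omega(\chi)\Omega$. This applies to every limit point of the averages. As $\sP^n(\chi)=1$ for all $n$, they all coincide.
\end{proof}

\noindent{\bf Homogeneity of $U$ at infinity.} The next result is the key step.

\begin{proposition}\label{prop:hom}
For every test function $\Phi$ on $\cS$ and every $\lambda>1$,
\[
\lambda^\alpha U(\Phi_{\lambda t})-U(\Phi_t)=o(\oU(t)),\qquad t\to\infty .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:potter} we may assume that $\Phi$ vanishes on the unit ball. Fix $\vep\in(0,1\wedge\alpha/2)$. For large $M$ put
\[
\rho(y)=\min\{1,(y/M)^\vep\},\quad\mu_1(da)=\rho(\|a\|)\,\mu(da),\quad\mu_0=\mu-\mu_1,\quad U_0=\sum_{n\ge0}\mu_0^{*n}.
\]
We take $M$ so large that $\rho(K)\le1/2$. Then $U_0*\sigma\le CU_0$. Constants without subscripts do not depend on $\vep$ or $M$. Decomposing at the first factor $\mu_1$, we get
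\begin{equation}\label{eq:first}
U=U_0+U_0*\mu_1*U .
\end{equation}

\emph{Step 1: $U_0$ has a finite moment of some order $s'>\alpha$.} Since $\mu_0$ has bounded support, it suffices to show that $\int\|g\|^\alpha\mu_0^{*n}(dg)<1$ for some $n$. This is clear if $k(\alpha)<1$. If $k(\alpha)=1$, integrate $\chi$ against the inequality
\[
\sum_{n<N}\mu_0^{*n}*\mu_1*\mu^{*(N-n-1)}\le\mu^{*N}
\]
to get $(U_0*\mu_1)(\chi)\le1$. Hence $(U_0*\sigma*\mu_1)(\chi)<\infty$. By \eqref{eq:qm}, $\int\|g\|^\alpha U_0(dg)<\infty$, which proves the claim. In particular, the first term in \eqref{eq:first} contributes $O(t^{-s'})=o(\oU(t))$.

\emph{Step 2: the factor $\mu_1$.} For $g,h\ne0$ put $r=t/(\|g\|\|h\|)$, $\Psi(a)=\Phi(\tilde ga\tilde h)$ and
\[
D(g,h)=\int(\lambda^\alpha\Phi_{\lambda t}-\Phi_t)(gah)\,\mu_1(da)=\E\big[(\lambda^\alpha\Psi_{\lambda r}-\Psi_r)(\bA)\,\rho(\|\bA\|)\big].
\]
The function $\Psi$ vanishes on the unit ball, and $1\le\rho(y)/\rho(r)\le(y/r)^\vep$ for $y\ge r$. As $r\to\infty$, uniformly in $\tilde g$ and $\tilde h$,
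\[
\frac{\E\Psi_r(\bA)}{\om(r)}\to\E\Psi^\sharp(\bTh),\qquad
\E\big[(\|\bA\|/r)^\vep-1\,\big|\,\|\bA\|>r\big]\to\frac{\vep}{\alpha-\vep},\qquad\frac{\lambda^\alpha\om(\lambda r)}{\om(r)}\to1 .
\]
Hence there is $r_0=r_0(\vep)\ge1$, independent of $M$, such that
\begin{equation}\label{eq:D}
|D(g,h)|\le C\vep\,\rho(r)\om(r)+CM^{-\vep}\1(r<r_0).
\end{equation}
For $r<r_0$ we used only that $\E\rho(\|\bA\|)\le CM^{-\vep}$.

\emph{Step 3: integration.} If $\gamma,\gamma'\in\operatorname{supp}\sigma$ and $\|\tilde g\gamma a\gamma'\tilde h\|>y$, then $\|a\|>K^{-2j_0}y$, and so $\rho(\|a\|)\ge K^{-2j_0}\rho(y)$. Therefore \eqref{eq:qm2} gives
\[
\sup_{y\ge r}\rho(y)\om(y)\le C\,(\sigma*\mu_1*\sigma)\{a:\|gah\|>t\}.
\]
Integrating and using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:sup}
\iint\sup_{y\ge r}\rho(y)\om(y)\;U_0(dg)\,U(dh)\le C\,\oU(t).
\end{equation}
So the first term in \eqref{eq:D} contributes at most $C\vep\,\oU(t)$. For the second, put
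\[
N(y)=(U_0\otimes U)\{r<y\}=\int\oU\big(t/(y\|g\|)\big)\,U_0(dg).
\]
By \eqref{eq:sup}, $\om(M)N(M)\le C\oU(t)$. Let $M\ge r_0$. In the integral defining $N(r_0)$, use \eqref{eq:up} with $s=\alpha-\vep/2$ when $\|g\|\le t/M$. When $\|g\|>t/M$, use $\oU(y)\le Cy^{-\alpha/2}$ and Step 1. This gives
\[
N(r_0)\le C_\vep M^{-\alpha+\vep/2}N(M)+C_{\vep,M}\,t^{-s'}.
\]
Altogether,
\[
\limsup_{t\to\infty}\frac{|\lambda^\alpha U(\Phi_{\lambda t})-U(\Phi_t)|}{\oU(t)}\le C\vep+C_\vep\frac{M^{-\alpha-\vep/2}}{\om(M)} .
\]
Let $M\to\infty$ and then $\vep\downarrow0$.
\end{proof}

Let $\Upsilon_t\in\cM$ be the image of $U|_{\{\|g\|>t\}}/\oU(t)$ under $g\mapsto\tilde g$.

\begin{corollary}\label{cor:U}
The function $\oU$ is regularly varying with index $-\alpha$. If $t_n\to\infty$ and $\Upsilon_{t_n}\to\Upsilon$, then $U(\Phi_{t_n})/\oU(t_n)\to\Upsilon(\Phi^\sharp)$ for all test functions $\Phi$, and $\Upsilon_{\lambda t_n}\to\Upsilon$ for all $\lambda>0$.
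\end{corollary}

\begin{proof}
By Lemma~\ref{lem:potter}, the measures $U(t\,\cdot)/\oU(t)$, $t\ge1$, are bounded and tight outside every neighbourhood of the origin. By Proposition~\ref{prop:hom}, every limit point is homogeneous of order $-\alpha$. It therefore charges no sphere and gives mass $r^{-\alpha}$ to $\{\|g\|>r\}$. It is determined by its angular part, which is the limit of $\Upsilon_{t_n}$.
\end{proof}

\noindent{\bf A product formula.}
For $M\ge1$ put $\vep_M=\E[\|\bA\|^\alpha;\|\bA\|>M]$ and define $V_{t,M}\in\cM$ by
\[
V_{t,M}(F)=\frac1{\oU(t)}\int F(\tilde g)\;\om\Big(M\vee\frac t{\|g\|}\Big)\,U(dg).
\]
The masses $|V_{t,M}|$ are bounded, by \eqref{eq:low}. Call a sequence $t_n\to\infty$ \emph{admissible} if $\Upsilon_{t_n}$, $V_{t_n,1}$ and $\om(t_n)/\oU(t_n)$ converge. Denote the first limit by $\Upsilon$ and the third by $p$. Every sequence tending to infinity has an admissible subsequence. We have
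\[
V_{t,1}-V_{t,M}=\E\Big[\frac{\oU(t/\|\bA\|)}{\oU(t)}\,\Upsilon_{t/\|\bA\|}\,;\,1<\|\bA\|\le M\Big].
\]
So by Corollary~\ref{cor:U} there is $V$, independent of $M$, such that
\begin{equation}\label{eq:V}
V_{t_n,M}\to V+\vep_M\Upsilon,\qquad M\ge1 .
\end{equation}
Letting $M\to\infty$ shows that $V\in\cM$.

\begin{lemma}\label{lem:prod}
Let $H(g,z)$ be bilinear in the matrix $g$ and the pair $z=(a,b)$, with values in a Euclidean space, and let $\Phi$ be a test function on that space. Along an admissible sequence,
\[
\frac{\E\int\Phi_{t_n}(H(g,\bZ))\,U(dg)}{\oU(t_n)}\to\E\int\Phi^\sharp(H(g,\bZ))\,\Upsilon(dg)+\iint\Phi(H(g,z))\,\mu^\bZ(dz)\,V(dg).
\]
\end{lemma}

\begin{proof}
Choose $c$ such that $\Phi(H(g,z))=0$ for $\|g\|\|z\|\le c$. By Corollary~\ref{cor:U} and dominated convergence, the contribution of $\{\|\bZ\|\le cM\}$ tends to the first term on the right as $n\to\infty$ and then $M\to\infty$.

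Consider $\{\|\bZ\|>cM\}$. The matrices with $\|g\|>t/M$ contribute at most $C\om(M)\oU(t/M)/\oU(t)$, both to the left side and to $V_{t,M}$. This bound tends to $CM^\alpha\om(M)\le C\vep_M$. For $\|g\|\le t/M$ the restriction $\|\bZ\|>cM$ is redundant, and (A1) gives
\[
\E\Phi_t(H(g,\bZ))=\om(t/\|g\|)\big(F(\tilde g)+o(1)\big),\qquad F(g)=\int\Phi(H(g,z))\,\mu^\bZ(dz),
\]
uniformly as $M\to\infty$. Since $F\in\cH$, the claim follows from \eqref{eq:V}.
\end{proof}

Every $F\in\cH$ is of the form $\Phi^\sharp$. Applying the lemma to the identities $U=\delta_\Id+U*\mu=\delta_\Id+\mu*U$, we get
\begin{equation}\label{eq:eq}
\Upsilon=\Upsilon\sP+V\sT=\sP\Upsilon+\sT V .
\end{equation}

\begin{proof}[\bf Main steps in the proof of Theorem~\ref{thm:norm}]
Let $\phi$ be a Lipschitz test function on $\R^d$. Take $\bR$ independent of $(\bPi_n)$ and telescope the summable sequence $\E\phi_t(\bPi_n\bR)$. This gives
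\[
\E\phi_t(\bR)=\E D_t(\bR),\qquad D_t(x)=\E\int\big[\phi_t(g(\bA x+\bB))-\phi_t(g\bA x)\big]\,U(dg).
\]

\emph{Upper bound.} Fix $\delta\in(0,1\wedge\alpha)$ and put $\xi=C(1+|x|)\ge1$, with $C$ large. The integrand in $D_t(x)$ is bounded in modulus by
\begin{equation}\label{eq:lip}
C\big(\|g\|\|\bZ\|/t\big)^\delta\,\1\big(\|g\|\|\bZ\|\xi>t\big).
\end{equation}
Hence $|D_t(x)|\le C\xi^{-\delta}\,\E w\big(t/(\|\bZ\|\xi)\big)$, where
\[
w(r)=r^{-\delta}\int_{\|g\|>r}\|g\|^\delta\,U(dg)=\oU(r)+\delta\int_1^\infty\oU(\lambda r)\lambda^{\delta-1}\,d\lambda .
\]
Using \eqref{eq:low} with $s'=\alpha+\delta/2$ and then \eqref{eq:up}, we obtain
\begin{equation}\label{eq:dom}
|D_t(x)|\le C\xi^{\alpha-\delta/2}w(t)\le C(1+|x|)^{\alpha-\delta/2}\,\oU(t),\qquad t\ge1 .
\end{equation}
As $\E|\bR|^{\alpha-\delta/2}<\infty$, it follows that $\P(|\bR|>t)\le C\oU(t)$.

\emph{Lower bound.} Let $\bR'$ be an independent copy of $\bR$. By (A4) and compactness there is $c>0$ with $\P(|g(\bR-\bR')|>2c)\ge2c$ for all $g\in\cS_1$. Hence $\P(|y+g\bR|>c)\ge c$ for all $y\in\R^d$ and $g\in\cS_1$. Stopping the series for $\bR$ at $\tau=\inf\{n:\|\bPi_n\|>t\}$ gives $\P(|\bR|>ct)\ge c\,\P(\tau<\infty)$. On the other hand, by the Cauchy--Schwarz inequality and \eqref{eq:up},
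\[
\oU(t)\le\E\big[\oU(t/\|\bPi_\tau\|);\tau<\infty\big]\le C\,\E\big[(\|\bPi_\tau\|/t)^{\alpha/4};\tau<\infty\big]\le C\,\P(\tau<\infty)^{1/2}\,\oU(t)^{1/2}.
\]
Thus $\P(|\bR|>t)\asymp\oU(t)$.

\emph{Regular variation.} Take an admissible sequence. For fixed $x$, apply Lemma~\ref{lem:prod} to $H=g(ax+b)$ and to $H=gax$. By \eqref{eq:dom} and dominated convergence, $\E\phi_{t_n}(\bR)/\oU(t_n)$ converges to
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda(\phi)={}&\E\int\big[\phi^\sharp(g(\bA\bR+\bB))-\phi^\sharp(g\bA\bR)\big]\,\Upsilon(dg)\\
&+\E\iint\big[\phi(g(a\bR+b))-\phi(ga\bR)\big]\,\mu^\bZ(da,db)\,V(dg).
\end{split}
\end{equation}
The first integrand is integrable, since the estimate behind \eqref{eq:lip} bounds it by $C\|\bZ\|^\alpha(1+|\bR|)^{\alpha-\delta}$. The upper bound gives tightness, so $\P(t_n^{-1}\bR\in\cdot)/\oU(t_n)$ converges to a measure $\Lambda$. This measure is non-null by the lower bound, and $\Lambda(\phi_\lambda)=\lambda^{-\alpha}\Lambda(\phi)$ by \eqref{eq:Lambda}. Hence $\P(|\bR|>\lambda t_n)/\P(|\bR|>t_n)\to\lambda^{-\alpha}$ along every admissible sequence.
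\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}
In this section $k(\alpha)=1$. Note that $\vartheta=\E\chi(\bTh)\in(0,\infty)$.

\begin{proof}[\bf Proof of part (1)]
Take an admissible sequence and evaluate \eqref{eq:eq} at $\chi$. By \eqref{eq:harm}, $(V\sT)(\chi)=(\sT V)(\chi)=0$, so $V\sT=\sT V=0$. Hence $\Upsilon=\Upsilon\sP=\sP\Upsilon$, and Lemma~\ref{lem:idem} gives $\Upsilon=\Omega/|\Omega|$.

Next we show that $V=0$. By \eqref{eq:qm} and $U*\sigma\le CU$,
\begin{align*}
\oU(t)\,|V_{t,M}|&=(U\otimes\mu)\{\|g\|\|a\|>t,\ \|a\|>M\}\le C\,(U\otimes\mu)\{\|ga\|>c_0t,\ \|a\|>M\}\\
&\le C\Big(\oU(c_0t)-(U\otimes\mu)\{\|ga\|>c_0t,\ \|a\|\le M\}\Big).
\end{align*}
Corollary~\ref{cor:U} and Fatou's lemma yield
\[
|V|\le C\Big(1-\E\Big[\int\|g\bA\|^\alpha\,\Upsilon(dg);\ \|\bA\|\le M\Big]\Big).
\]
As $M\to\infty$, the right side tends to $C(1-|\Upsilon\sP|)=0$.

So the limit \eqref{eq:Lambda} is the same for all admissible sequences and equals the right side of \eqref{eq:critlim}. Radial test functions give $\Lambda\{|x|>1\}=c_\bR/|\Omega|$. This number is positive and finite by Theorem~\ref{thm:norm}.
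\end{proof}

For part (2) we assume $\E\|\bA\|^\alpha\log_+\|\bA\|=\infty$ and pass to the logarithmic scale. Put
\[
u(x)=e^{\alpha x}\,\oU(e^x),\qquad f(x)=L(e^x),\qquad q(x)=(1+x)f(x),
\]
and let $\star$ be the usual convolution of functions on $[0,\infty)$.

Call a measurable function $a\geq0$ on $[0,\infty)$ \emph{long-tailed} if it is locally bounded, bounded away from zero on compact subsets of $(0,\infty)$, and $a(x+y)/a(x)\to1$ for each $y$. Then $a(x)/a(x')\le C_\vep e^{\vep|x-x'|}$ for $x,x'\ge1$ and every $\vep>0$. If $a_1,a_2$ are long-tailed and not integrable, Fatou's lemma gives $a_1+a_2=o(a_1\star a_2)$. It follows that $a_1\star a_2$ is long-tailed.

The functions $u$ and $q$ are long-tailed. Neither is integrable: for $u$ because $\E\|\bPi_n\|^\alpha\ge1$, and for $q$ by assumption.

\begin{lemma}\label{lem:diff}
As $x\to\infty$, we have $x\,u(x)\sim c_*\,(u\star u\star q)(x)$, where $c_*=\alpha^2\vartheta/|\Omega|$.
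\end{lemma}

\begin{proof}
We know that $\Upsilon_t\to\Omega/|\Omega|$. By Corollary~\ref{cor:U} and (A1), as $y\to\infty$,
\begin{align}
\int F(g)\,\1(y<\log\|g\|\le y+l)\,U(dg)&=\alpha l\,u(y)\big(\Omega(F)/|\Omega|+o(1)\big),\label{eq:E1}\\
\E\big[F(\bA);\ y<\log\|\bA\|\le y+l\big]&=\alpha l\,f(y)\big(\sT(F)+o(1)\big),\label{eq:E2}
\end{align}
uniformly for $l\in[1,2]$ and for $F$ in compact subsets of $\cH$. For a long-tailed function $a$ write $a^\circ(x)=a(x\vee1)e^{\alpha(x\wedge0)/2}$, $x\in\R$. Then $u\le Cu^\circ$ on $\R$.

Choose a continuous $\psi\ge0$, supported by $[0,1]$, with $\alpha\int\psi=1$. Then $\Phi(g)=\chi(g)\psi(\log\|g\|)$ is a test function with $\Phi^\sharp=\chi$. Put
\[
I(g,x)=\int\chi(gh)\,\psi(\log\|gh\|-x)\,U(dh),\qquad J(g,x)=\E\Big[\log\frac{\|g\bA\|}{\|g\|}\;I(g\bA,x)\Big],
\]
where the term with $g\bA=0$ is zero. We have $I(rg,x)=r^\alpha I(g,x-\log r)$, and the same holds for $J$. For $g\in\cS_1$ we have $I(g,x)\le Cu(x)$ on $\R$. By Corollary~\ref{cor:U} and \eqref{eq:harm}, $I(g,x)/u(x)\to\chi(g)/|\Omega|$ uniformly on $\cS_1$.

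Writing $\log\|\bPi_n\|=\sum_{i\le n}\log(\|\bPi_i\|/\|\bPi_{i-1}\|)$, we find
\begin{equation}\label{eq:tele}
\frac{x\,u(x)}{|\Omega|}\sim\int\log\|g\|\;\chi(g)\,\psi(\log\|g\|-x)\,U(dg)=\int J(g,x)\,U(dg).
\end{equation}
The bounds below hold for absolute values and justify the use of Fubini's theorem.

Let $g\in\cS_1$, $Y=\log_+\|\bA\|$ and $\Delta=Y-\log\|g\bA\|\ge0$. By \eqref{eq:up} and $\oU(y)\le Cy^{-\alpha/2}$,
\begin{equation}\label{eq:I1}
I(g\bA,x)\le Ce^{\alpha(Y-\Delta)}u(x-Y+\Delta)\le Ce^{\alpha Y-\alpha\Delta/2}\,u^\circ(x-Y).
\end{equation}
Moreover, uniformly as $x-Y\to\infty$,
\begin{equation}\label{eq:I2}
I(g\bA,x)=\big(\chi(g\bA)/|\Omega|+o(1)\,e^{\alpha Y}\big)\,u(x-Y).
\end{equation}
Indeed, for bounded $\Delta$ this holds because $u$ is long-tailed. For large $\Delta$ both $I(g\bA,x)$ and $\chi(g\bA)u(x-Y)$ are small compared with $e^{\alpha Y}u(x-Y)$.

Put $u_1=u\star q$. Cutting the range of $Y$ into unit intervals and using \eqref{eq:I1}, we get
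\begin{equation}\label{eq:J1}
|J(g,x)|\le C\int_0^\infty q(y)\,u^\circ(x-y)\,dy\le C\,u_1^\circ(x),\qquad x\in\R .
\end{equation}
For fixed $N$, the events $\{Y\le N\}$ and $\{Y>x-N\}$ contribute $O(u(x)+q(x))=o(u_1(x))$ to $J(g,x)$. On the remaining event, replacing $\log\|g\bA\|=Y-\Delta$ by $1+Y$ costs at most $Cu_1(x)/N$. We now use \eqref{eq:I2}, and \eqref{eq:E2} with $F=\chi(g\,\cdot)$. Letting $x\to\infty$ and then $N\to\infty$ gives
\begin{equation}\label{eq:J2}
\frac{J(g,x)}{u_1(x)}\to\frac{\alpha\,\E\chi(g\bTh)}{|\Omega|}\qquad\text{uniformly on }\cS_1 .
\end{equation}

Finally, consider the last integral in \eqref{eq:tele}. By \eqref{eq:J1}, the regions $\log\|g\|\le N$ and $\log\|g\|>x-N$ contribute $O(u_1(x)+u(x))=o((u\star u_1)(x))$. In the remaining region we use \eqref{eq:J2} and \eqref{eq:E1}. Since $\int\E\chi(g\bTh)\,\Omega(dg)=\vartheta$ by \eqref{eq:harm}, the integral is asymptotic to $\alpha^2\vartheta|\Omega|^{-2}(u\star u_1)(x)$.
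\end{proof}

\begin{proof}[\bf Proof of part (2)]
Let $\overline f(x)=\int_x^\infty f$. Integration by parts gives $m(x)\sim\alpha\int_0^x\overline f$. By the monotone density theorem, $x\overline f(x)/\int_0^x\overline f\to1-\beta$. Hence
\[
\int_0^xq\sim\int_0^x\overline f-x\overline f(x)\sim\beta\,m(x)/\alpha .
\]
Apply Lemma~\ref{lem:tauber} to $u$ and $c_*q$. Since $q(x-y)\asymp xf(x-y)$ for $y\le x/2$, it shows that \eqref{eq:CD} is equivalent to
\[
u(x)\sim\frac{\alpha}{c_*\,\Gamma(\beta)\Gamma(2-\beta)\,m(x)} .
\]
By part (1), this is equivalent to \eqref{eq:kevei}.

The function $y/m(y)^2$ is regularly varying with index $2\beta-1$. If $\beta>1/2$, the upper limit in \eqref{eq:CD} is $O(\delta^{2\beta-1})$, because $\overline f(x/2)=O(m(x)/x)$. If $f(x)=O(m(x)/x^2)$, it is $O(\delta^{2\beta})$ by Karamata's theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}
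In this section $k(\alpha)<1$. Then $\sG=[U]=\sum_{n\ge0}\sP^n$ belongs to $\cM$, and $\E|\bR|^\alpha<\infty$ by Theorem~\ref{thm:norm}.

For a measure $\nu$ on $\R^d\setminus\{0\}$ that is homogeneous of order $-\alpha$, write $|\nu|=\nu\{|x|>1\}$. An element $\omega\in\cM$ acts on it by $(\omega\nu)(\phi)=\iint\phi(gx)\,\nu(dx)\,\omega(dg)$. With $\nu_0=\E\,\mu^\bZ\{(a,b):a\bR+b\in\cdot\}$ we have
\[
|\nu_0|<\infty,\qquad\nu_1=\sG\nu_0,\qquad\nu_2=\sG\sT\nu_1 .
\]
Let $g\in\cS_1$. For every non-zero $a\in\cS$, the set of $\gamma$ with $g\gamma a\ne0$ has positive $U$-measure, by \eqref{eq:qm}. For such $\gamma$, (A4) gives $\P(g\gamma(a\bR+b)\neq0)>0$. Thus $[g]\nu_1\ne0$, and by compactness
\begin{equation}\label{eq:nd}
|\omega\nu_1|\ge c\,|\omega|,\qquad\omega\in\cM .
\end{equation}

Let $\cK$ and $\cV$ be the closed convex cones generated by the limits $\Upsilon$ and $V$, respectively, of all admissible sequences. For $M\ge1$ put
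\begin{align*}
Q_M(t)&=(U\otimes\mu)\{\|g\|\|a\|>t,\ \|g\|\wedge\|a\|>M\},\\
Q_M^0(t)&=(\mu\otimes\mu)\{\|g\|\|a\|>t,\ \|g\|\wedge\|a\|>M\}.
\end{align*}
By Breiman's lemma (see \cite{BDM}), condition \eqref{eq:CE} is equivalent to
\begin{equation}\label{eq:CE2}
\lim_{M\to\infty}\limsup_{t\to\infty}Q_M^0(t)/\om(t)=0 .
\end{equation}

\begin{lemma}\label{lem:structure}
Along an admissible sequence, $\Lambda=V\nu_0$ and $V=p\,\sG+W$ with $W\in\cK$. The limit of $Q_M(t_n)/\oU(t_n)$ exists and decreases to $|W|$ as $M\to\infty$. Moreover, $\cV\subset\R_+\sG+\cK$, and every $W\in\cK$ can be written as
\begin{equation}\label{eq:rec}
W=\sG\sT V'=V'\sT\sG\qquad\text{with }V'\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
All four terms in \eqref{eq:Lambda} are now integrable. Since $\bA\bR+\bB\stackrel d=\bR$, the first line of \eqref{eq:Lambda} equals
\[
\E\int\phi^\sharp(g\bR)\,(\Upsilon-\Upsilon\sP)(dg)=\E\int\phi^\sharp(g\bR)\,(V\sT)(dg),
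\]
by \eqref{eq:eq}. It cancels the last term in \eqref{eq:Lambda}, so $\Lambda=V\nu_0$.

The part of $V_{t_n,M}$ coming from $\|g\|\le M$ converges to $p\,[U|_{\{\|g\|\le M\}}]$, by Potter's bounds. The remaining part has mass $Q_M(t)/\oU(t)$ and equals
\[
\oU(t)^{-1}\,\E\big[\oU(r)\Upsilon_r;\ \|\bA\|>M\big],\qquad r=M\vee(t/\|\bA\|).
\]
By \eqref{eq:V}, it converges to
\[
W_M=W+\vep_M\Upsilon+p\,[U|_{\{\|g\|>M\}}],\qquad\text{where }W=V-p\,\sG .
\]
So $W_M$ lies in the closed convex cone generated by $\{\Upsilon_r:r\ge M\}$, and $W_M$ decreases to $W$. Hence $W\in\cM$ and $W(F)\le|W|\limsup_{r\to\infty}\Upsilon_r(F)$ for all $F\in\cH$. By the Hahn--Banach theorem, $W\in\cK$. Since $\R_+\sG+\cK$ is a closed convex cone, it contains $\cV$.

Iterating \eqref{eq:eq} gives $\Upsilon=\sG\sT V=V\sT\sG$. These identities extend to the closed convex hull of the pairs $(\Upsilon,V)$. This hull is compact, because $|\Upsilon|=1$ and $|V|\le C$. It therefore projects onto the closed convex hull of the $\Upsilon$, and \eqref{eq:rec} follows.
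\end{proof}

If $W\ne0$, then $W\nu_0=(V'\sT)\nu_1\ne0$ by \eqref{eq:rec} and \eqref{eq:nd}. Also, since $|\Upsilon|=1$,
\begin{equation}\label{eq:mass}
1\le|\sG|\big(p\,|\sG|+|W|\big).
\end{equation}

\begin{lemma}\label{lem:W}
There is an admissible sequence with $W=0$. All admissible sequences have $W=0$ if and only if \eqref{eq:CE} holds.
\end{lemma}

\begin{proof}
We have $|W|=\lim_n\big(|V_{t_n,1}|-\vep_1-|\sG|\,\om(t_n)/\oU(t_n)\big)$. This is the limit of a fixed function of $t_n$, so the infimum of $|W|$ over admissible sequences is attained. Suppose that it equals $2c>0$.

Choose $M\ge1$ with $\int_{\|g\|>M}\|g\|^\alpha U(dg)<c/4$. By Lemma~\ref{lem:structure}, there is $t_0\ge M$ such that $Q_M(t)\ge c\,\oU(t)$ for $t\ge t_0$. Put
\[
e(N)=\int_{\|g\|>M}(\|g\|\wedge N)^s\,U(dg),
\]
where $s>\alpha$ is so close to $\alpha$ that $e(t_0)<c/4$. We have $\mu\le U$, and $(xy)\wedge N\le(x\wedge N)(y\wedge N)$ for $x,y,N\ge1$. Hence, for $N\ge t_0$,
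\[
e(N)\le e(t_0)+\frac1c\int_{t_0}^Nst^{s-1}Q_M(t)\,dt<\frac c4+\frac{e(N)^2}c .
\]
So the continuous function $e$ never reaches $c/2$. This implies $\E\|\bA\|^s<\infty$, contrary to (A1).

Suppose that \eqref{eq:CE2} fails. Then $Q_n^0(t_n)\ge c\,\om(t_n)$ for some $c>0$ and some $t_n\to\infty$. For $n\ge M$ we have $Q_M(t_n)\ge Q^0_n(t_n)$, so $|W|\ge cp$ along an admissible subsequence. By \eqref{eq:mass}, $W\ne0$.

Suppose that \eqref{eq:CE2} holds. By \eqref{eq:mass} and Lemma~\ref{lem:structure}, for each $M$ and all large $t$,
\[
\oU(t)\le2|\sG|^2\big(\om(t)+Q_M(t)\big).
\]
Let $\varrho(t)=\sup_{1\le r\le t}\oU(r)/\om(r)$. For $t\ge M$,
\[
Q_M(t)=\E\big[\oU(M\vee(t/\|\bA\|));\ \|\bA\|>M\big]\le\varrho(t)\,Q_M^0(t).
\]
Choosing $M$ large, we get $\oU(t)/\om(t)\le C+\varrho(t)/2$ for large $t$. So $\varrho$ is bounded. Then $Q_M\le CQ_M^0$, and $W=0$ along every admissible sequence.
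\end{proof}

\begin{lemma}\label{lem:eigen}
If $\nu_2$ is a multiple of $\nu_1$, then so is $V\nu_0$ for every $V\in\cV$.
\end{lemma}

\begin{proof}
Write $\nu_2=\lambda\nu_1$, where $\lambda>0$ by \eqref{eq:nd}. Put $X=\sG\sT/\lambda$ and $Y_j=X^j\sG$, so that $X\nu_1=\nu_1$. Apply Lemma~\ref{lem:structure} $j+1$ times with the first form in \eqref{eq:rec}, and once more with the second. This gives
\begin{equation}\label{eq:rep}
V\nu_0=p_j\,\nu_1+Y_j\,\omega_j\,\nu_1\qquad\text{for some }p_j\ge0,\ \omega_j\in\cM .
\end{equation}
Fix a test function $\phi$ with $\nu_1(\phi)=0$. We must show that $(V\nu_0)(\phi)=0$.

Define $F_j,N_j\in\cH$ by $F_j(g)=(Y_j[g]\nu_1)(\phi)$ and $N_j(g)=|Y_j[g]\nu_1|$. Let $b_j$ and $b_j'$ be the maximum and the minimum of $F_j/N_j$ on $\cS_1$. By \eqref{eq:rep},
\[
|(V\nu_0)(\phi)|\le\max(|b_j|,|b_j'|)\,|V\nu_0| .
\]
So it suffices to prove that $b_j,b_j'\to0$.

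Since $Y_j[\sigma]\le CY_j$, \eqref{eq:qm} and \eqref{eq:nd} give $N_j\asymp|Y_j|$ on $\cS_1$, uniformly in $j$. From $Y_j\sT\nu_1=\lambda\nu_1$ we get $|Y_j|\asymp1$ and $\sT(F_j)=0$. Thus $b_j'\le0\le b_j$. Both $F_j$ and $N_j$ satisfy
\begin{equation}\label{eq:two}
F_{j+1}(g)=\frac1\lambda\sum_{n\geq0}\E F_j(\bTh\bPi_ng),\qquad F_j(g)=\frac1\lambda\sum_{n\geq0}\E F_j(g\bPi_n\bTh).
\end{equation}
Hence $b_j$ decreases to some $b\ge0$, and $b_j'$ increases to some $b'\le0$.

Pass to a subsequence along which $Y_j$ converges. Then $Y_{j+1}=Y_j\sT\sG/\lambda$ converges too. So $(F_j,N_j)\to(F,N)$ and $(F_{j+1},N_{j+1})\to(F^+,N^+)$ uniformly on $\cS_1$. The function $bN-F$ is non-negative, and $bN^+-F^+$ vanishes at some $g\in\cS_1$. Fix $\theta\in\operatorname{supp}\sT$. By the two identities in \eqref{eq:two}, $bN-F$ vanishes on $\theta\cG g\cG\theta$, and hence on $\theta\cS g\cS\theta$. Likewise, $F-b'N$ vanishes on $\theta\cS h\cS\theta$ for some $h\in\cS_1$. By (A3) these sets share a non-zero element $\theta\gamma_1g\gamma_2h\gamma_3\theta$. Since $N$ is positive there, $b=b'=0$.
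\end{proof}

\begin{proof}[\bf Final steps in the proof of Theorem~\ref{thm:sub}]
Along an admissible sequence, $\Lambda=p\,\nu_1+W\nu_0$. Hence
\[
\frac{\P(|\bR|>t_n)}{\om(t_n)}\to|\nu_1|+\frac{|W\nu_0|}p ,
\]
where the limit is infinite if $p=0$. The last term vanishes exactly when $W=0$, and then $\P(t_n^{-1}\bR\in\cdot)/\om(t_n)\stv\nu_1$. Part (1) follows from Lemma~\ref{lem:W}.

If \eqref{eq:CE} holds, then $\bR$ is regularly varying by part (1). If $\nu_2$ is a multiple of $\nu_1$, then so is every $\Lambda$ by Lemma~\ref{lem:eigen}, and $\bR$ is again regularly varying.

Conversely, let $\bR$ be regularly varying. Then all the measures $\Lambda$ are proportional to each other. One admissible sequence has $W=0$, so they are all multiples of $\nu_1$. Hence $V'\nu_0$ is a multiple of $\nu_1$ for every $V'\in\cV$. If \eqref{eq:CE} fails, take an admissible sequence with $W\ne0$. The non-null measure $W\nu_0=\Lambda-p\,\nu_1$ is a multiple of $\nu_1$. By \eqref{eq:rec} it equals $\sG\sT V'\nu_0$, which is a multiple of $\nu_2$.
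\end{proof}

\section{Applications}\label{sec:app}

\subsection{Classical families of matrices}\label{sec:classes}
Assume (A1), (A2) and $\P(\bA x+\bB=x)<1$ for all $x$. Then (A3) and (A4) hold in each of the following cases.

\emph{Irreducible matrices.} Suppose that $\operatorname{supp}\mu$ leaves no non-trivial subspace invariant. For $h\neq0$ the span of $\cG h\R^d$ is invariant and therefore equals $\R^d$, which gives (A3). The affine hull of the support of $\bR$ is invariant under the recursion and is not a point. So it equals $\R^d$, which gives (A4).

\emph{Similarities.} Here every non-zero element of $\cS$ is invertible, and $\bR$ is not constant.

\emph{Non-negative matrices.} Suppose that $\bA$ and $\bB$ have non-negative entries and that $\cG$ contains a matrix $\gamma$ with positive entries. Then $g\gamma h\ne0$ for all non-zero $g,h\in\cS$. For non-zero $b\ge0$, the vectors $g\gamma a\gamma b$, $a\in\operatorname{supp}\mu$, are unbounded. Since $\bR\ge\bPi_n\bB_{n+1}$ componentwise, $g\bR$ is unbounded.

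\subsection{Logarithmic corrections}
Assume {\bf (A)} and $\om(t)\sim c\,t^{-\alpha}(\log t)^{-b}$ with $1<b\le2$. Then \eqref{eq:CE} holds; see \cite[Section 2]{DD}. Condition \eqref{eq:CD} holds with $\beta=b-1$. So $\bR$ is regularly varying, and for a positive constant $C$ depending on the case,
\[
\P(|\bR|>t)\sim C\,t^{-\alpha}\times
\begin{cases}
(\log t)^{-b},&k(\alpha)<1,\\
(\log t)^{b-2},&k(\alpha)=1,\ b<2,\\
(\log\log t)^{-1},&k(\alpha)=1,\ b=2 .
\end{cases}
\]

\subsection{A solution that is not regularly varying}\label{sec:counter}
Let $\psi(x)=\sqrt x\,(2+\cos(\pi\log_2x))$, so that $\psi'(x)\to0$. Let $X\in\{0\}\cup(t_0,\infty)$ have the regularly varying tail
\[
\P(X>t)=t^{-\alpha}e^{-\psi(\log t)},\qquad t\ge t_0,
\]
where $t_0$ is so large that $\P(X=0)>0$ and $\E X^\alpha<3^{-\alpha}$. Put
\[
\bA=XD,\qquad D=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\bB=e_1=\begin{pmatrix}1\\0\end{pmatrix}.
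\]
Then {\bf (A)} holds and $k(\alpha)=3^\alpha\E X^\alpha<1$. Condition \eqref{eq:CE} fails, because $\P(X>\sqrt t)^2/\P(X>t)\to\infty$ along $\log t=4^n$.

Since $\P(\bR=e_1)>0$, the measure $\nu_1$ charges the ray through $De_1$. The measure $\nu_2$ is concentrated on $D^2[0,\infty)^2$, which does not contain $De_1$. By Theorems~\ref{thm:norm} and \ref{thm:sub}, the norm $|\bR|$ is regularly varying but the vector $\bR$ is not. Note that $\E\|\bA\|^\alpha<1$ here, so convolution equivalence cannot be dropped from the theorem in \cite{DM}.

\appendix
\section{A Tauberian lemma}
For exact renewal measures, the criterion below is that of Caravenna and Doney \cite{CD}. We need it for approximate solutions of the differentiated renewal equation, and we give an independent proof.

\begin{lemma}\label{lem:tauber}
Let $u,q$ be long-tailed, non-integrable functions with $x\,u(x)\sim(u\star u\star q)(x)$. Suppose that $\sm(x)=\beta^{-1}\int_0^xq$ is regularly varying with index $1-\beta$, where $\beta\in(0,1]$. Put $c_\beta=1/(\Gamma(\beta)\Gamma(2-\beta))$. Then $u(x)\sm(x)\to c_\beta$ if and only if
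\begin{equation}\label{eq:CDq}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\frac{\sm(x)}x\int_1^{\delta x}\frac y{\sm(y)^2}\,q(x-y)\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
Hats denote Laplace transforms.

\emph{Step 1: weak convergence.} As $\lambda\downarrow0$, uniformly in $\xi\in\R$,
\begin{equation}\label{eq:ode}
-\hat u'(\lambda+i\xi)=\hat u(\lambda+i\xi)^2\,\hat q(\lambda+i\xi)+o(|\hat u'(\lambda)|).
\end{equation}
For $\xi=0$ this gives $(1/\hat u)'\sim\hat q$. Since $\hat u(0+)=\infty$, Karamata's theorems yield
\[
\frac1{\hat u(\lambda)}\sim\Gamma(2-\beta)\,\lambda\,\sm(1/\lambda),\qquad\int_0^xu\sim\frac{c_\beta\,x}{\beta\,\sm(x)} .
\]
Put $v_x(s)=u(xs)\sm(x)$, $q_x(s)=xq(xs)/\sm(x)$ and $w_x=v_x\star v_x$. As measures on $[0,\infty)$, $v_x$ converges vaguely to $v(s)=c_\beta s^{\beta-1}$, and $q_x$ to the measure $q_\infty$ with $q_\infty[0,s]=\beta s^{1-\beta}$. Moreover, $e^{-s}v_x(s)$ converges weakly. With $w=v\star v$, Laplace transforms show that $sv(s)=(w\star q_\infty)(s)$.

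\emph{Step 2: high frequencies.} Let $r=|\hat u(\lambda+i\xi)|/\hat u(\lambda)$. We claim that for every small $\vep>0$ there is $N$ such that $r\le\vep$ whenever $|\xi|\ge N\lambda$ and $\lambda$ is small enough.

Fix $r_0\in(2^{-\beta/2},1)$ and choose $\eta>0$ such that $y^2-y+\eta\le-\eta$ for $y\in[\vep,r_0]$. For fixed $\xi$, regard $r$ as a function of $\tau=\log\hat u(\lambda)$. By \eqref{eq:ode}, there is $\lambda_0>0$ such that
\[
\frac{dr}{d\tau}\le r^2-r+\eta\qquad\text{for a.e.\ }\lambda\le\lambda_0\text{ and all }\xi .
\]
By Step 1, the value of $r$ at $\lambda=|\xi|$ tends to $2^{-\beta/2}$ as $\xi\to0$. So we may assume that it is below $r_0$ for $0<|\xi|\le\lambda_0$. For such $\xi$ it follows that $r\le\vep$ as soon as $\log\hat u(\lambda)-\log\hat u(|\xi|)\ge1/\eta$. By regular variation of $\hat u$, this holds for $|\xi|\ge N\lambda$ if $N$ is large.

For $|\xi|>\lambda_0$ put $h=\pi/|\xi|$. Since $u$ is long-tailed, uniformly in such $\xi$,
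\[
2\,|\hat u(\lambda+i\xi)|\le\int_0^\infty|u(y+h)-u(y)|\,e^{-\lambda y}\,dy+O(1)=o(\hat u(\lambda)).
\]
This proves the claim.

\emph{Step 3: convergence in $L^2$.} Let $K_x=\sup_{1\le y\le x}u(y)\sm(y)$, which is bounded away from zero. Then $sv_x(s)\le CK_x$ on $[0,1]$. Put $a_x(s)=se^{-s}v_x(s)\1(s\le1)$ and $b_x(s)=e^{-s}v_x(s)$, and define $a,b$ in the same way from $v$. We have $\|a_x\|_2^2\le CK_x$. The Fourier transforms of $a_x$ and $b_x$ converge locally uniformly. By Step 2, that of $b_x$ is uniformly small at high frequencies. Plancherel's theorem therefore gives $\|a_x\star b_x-a\star b\|_2=o(\sqrt{K_x})$.

From here on all norms are taken on $[0,1]$. Since $sw_x=2(sv_x)\star v_x$, we have shown that
\begin{equation}\label{eq:L2}
\|s(w_x-w)\|_2=o(\sqrt{K_x}).
\end{equation}
Let $\delta\in(0,1/2)$, and let $\varphi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. Then $d_x=s(v_x-v)$ satisfies
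\begin{equation}\label{eq:split}
\begin{split}
d_x={}&(sv_x-w_x\star q_x)+((1-\varphi)w_x)\star q_x-((1-\varphi)w)\star q_\infty\\
&+(\varphi(w_x-w))\star q_x+(\varphi w)\star(q_x-q_\infty).
\end{split}
\end{equation}
The first line on the right has $L^1$ norm at most $C\delta^{2\beta}+o(1)$. The last term tends to zero uniformly, so by \eqref{eq:L2} the second line has $L^2$ norm $o(\sqrt{K_x})$. Also, $\|d_x\|_\infty\le CK_x$ and $\|d_x\|_2\le C\sqrt{K_x}$. Multiplying \eqref{eq:split} by $d_x$ and integrating, we get $\|d_x\|_2^2\le C\delta^{2\beta}K_x+o(K_x)$. As $\delta$ is arbitrary, $\|d_x\|_2=o(\sqrt{K_x})$.

\emph{Step 4: pointwise convergence.} We have $s(w_x-w)=2\,d_x\star v_x+2\,(sv)\star(v_x-v)$. The last term tends to zero uniformly. For every $\eta\in(0,1)$,
\[
\|d_x\star v_x\|_\infty\le CK_x\int_0^\eta v_x+\|d_x\|_2\,\|v_x\1_{[\eta,1]}\|_2\le C\eta^\beta K_x+o(K_x).
\]
Hence $\|s(w_x-w)\|_\infty=o(K_x)$. Evaluating \eqref{eq:split} at $s=1$ gives
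\begin{equation}\label{eq:final}
u(x)\sm(x)-c_\beta=\frac{\sm(x)}x\int_0^{\delta x}\big(1-\varphi(y/x)\big)(u\star u)(y)\,q(x-y)\,dy+O(\delta^{2\beta})+o(K_x),
\end{equation}
where the $O$-term does not depend on $x$.

For $1\le y\le x$ we have
\[
(u\star u)(y)=\frac2y\int_0^yz\,u(z)\,u(y-z)\,dz\le CK_x\,\frac y{\sm(y)^2}.
\]
Since $q$ is long-tailed, the range $y\le1$ in \eqref{eq:final} contributes $O(\sm(x)q(x)/x)$. This is at most a constant times the expression in \eqref{eq:CDq}. So \eqref{eq:CDq} implies $u(x)\sm(x)=c_\beta+o(K_x)$. It follows that $K_x$ is bounded and $u(x)\sm(x)\to c_\beta$.

Conversely, if $u(x)\sm(x)\to c_\beta$, then $K_x$ is bounded and $(u\star u)(y)\ge c\,y/\sm(y)^2$ for $y\ge1$. Then \eqref{eq:final} gives \eqref{eq:CDq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G.~Alsmeyer and S.~Mentemeier, Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. \emph{J. Difference Equ. Appl.} 18 (2012), 1305--1332.
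\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BDGHU} D.~Buraczewski, E.~Damek, Y.~Guivarc'h, A.~Hulanicki and R.~Urban, Tail-homogeneity of stationary measures for some multidimensional stochastic recursions. \emph{Probab. Theory Related Fields} 145 (2009), 385--420.
\bibitem{BDM} D.~Buraczewski, E.~Damek and T.~Mikosch, \emph{Stochastic Models with Power-Law Tails. The Equation $X=AX+B$}. Springer, 2016.
\bibitem{CD} F.~Caravenna and R.~Doney, Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24 (2019), no.~72.
\bibitem{DD} E.~Damek and P.~Dyszewski, Iterated random functions and regularly varying tails. \emph{J. Difference Equ. Appl.} 24 (2018), 1503--1520.
\bibitem{DFK} D.~Denisov, S.~Foss and D.~Korshunov, On lower limits and equivalences for distribution tails of randomly stopped sums. \emph{Bernoulli} 14 (2008), 391--404.
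\bibitem{DM} P.~Dyszewski and T.~Mikosch, Homogeneous mappings of regularly varying vectors. \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1903.11010, whose numbering we follow.
\bibitem{Eri} K.~B.~Erickson, Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.
\bibitem{Fen} D.-J.~Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \emph{Israel J. Math.} 170 (2009), 355--394.
\bibitem{FK} D.-J.~Feng and A.~K\"aenm\"aki, Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 699--708.
\bibitem{FoK} S.~Foss and D.~Korshunov, Lower limits and equivalences for convolution tails. \emph{Ann. Probab.} 35 (2007), 366--383.
\bibitem{GL} A.~Garsia and J.~Lamperti, A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.
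\bibitem{Gol} C.~M.~Goldie, Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.
\bibitem{GLP} Y.~Guivarc'h and \'E.~Le~Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 503--574.
\bibitem{HM} G.~H\"ogn\"as and A.~Mukherjea, \emph{Probability Measures on Semigroups}, 2nd ed. Springer, 2011.
\bibitem{Kes} H.~Kesten, Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.
\bibitem{Kev} P.~Kevei, A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. \emph{Electron. Commun. Probab.} 21 (2016), no.~51; arXiv:1512.07262, whose numbering we follow.
\bibitem{Res} S.~I.~Resnick, \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}. Springer, 2007.
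\bibitem{Rud} W.~Rudin, Limits of ratios of tails of measures. \emph{Ann. Probab.} 1 (1973), 982--994.
\end{thebibliography}

\end{document}
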